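# Uniqueness of the Karcher mean and a Kubo–Ando theorem in many variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ando–Li–Mathias axioms do not determine a geometric mean of three or more matrices. We prove that they do once one requires *stability*: adjoining the mean to the data does not change the mean. In every fixed dimension, the only stable solution is the least squares (Karcher) mean. We then classify all stable operator means. The symmetric ones correspond bijectively to the operator monotone functions $f$ with $f(1)=0$ and $f'(1)=1$, through the equation $\sum_i f(X^{-1/2}A_iX^{-1/2})=0$. This follows from a quantitative theorem valid for every symmetric operator mean, stable or not.

## 1. Introduction

### 1.1 Previous results

Let $\mathbb P$ denote a cone of positive invertible matrices or operators, with the Loewner order. Kubo and Ando [KA] showed that two-variable operator means correspond bijectively to positive operator monotone functions $h$ with $h(1)=1$. The function $\sqrt x$ gives the geometric mean $A\#B$.

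For $n$ variables, Ando, Li and Mathias [ALM] listed ten properties that a geometric mean should have. We need five, numbered as in [LL11]. Operations on tuples $\mathbf A=(A_1,\dots,A_n)$ are entrywise.

- **(P2)** $G(a_1A_1,\dots,a_nA_n)=(a_1\cdots a_n)^{1/n}G(\mathbf A)$ for $a_i>0$.
- **(P3)** $G$ is symmetric.
- **(P7)** $G$ is jointly concave.
- **(P8)** $G^*=G$, where $G^*(\mathbf A):=G(\mathbf A^{-1})^{-1}$.
- **(P10)** $G$ lies between the harmonic and arithmetic means.

The least squares mean $\Lambda$ of Moakher [Mo] and Bhatia–Holbrook [BH] is the unique solution of the Karcher equation
$$\sum_i\log(X^{-1/2}A_iX^{-1/2})=0.$$
Lawson and Lim [LL11] proved that $\Lambda$ is monotone and has all ten properties. It has since been extended to operators [LL14], unital $C^*$-algebras [La] and integrable measures [LP17]. But the different means constructed in [ALM] and [BMP] also have all ten properties, so these do not explain what distinguishes $\Lambda$.

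The earlier characterizations known to me put a formula for the mean into the hypotheses. The Karcher mean is determined by congruence invariance, self-duality and Yamazaki's implication $\sum\log A_i\le0\Rightarrow G(\mathbf A)\le I$ (see [LP12, LL14]). Hansen [Ha] characterized two nonsymmetric geometric means by explicit updating rules.

The main known extension of Kubo–Ando theory is due to Pálfia. Let
$$\mathcal L=\{f:(0,\infty)\to\mathbb R\ \text{ operator monotone}:\ f(1)=0,\ f'(1)=1\}.$$

**Pálfia's theorem** [Pa, Theorem 1.1]. *Let $w$ be a probability vector and $f_1,\dots,f_n\in\mathcal L$. For positive invertible operators $A_i$ on a Hilbert space, the equation*
$$\sum_{i=1}^n w_if_i(X^{-1/2}A_iX^{-1/2})=0\tag{1}$$
*has a unique solution $X\in\mathbb P$, and $X$ is monotone in $\mathbf A$.*

We write $\Lambda_f(\mathbf A)$ for the solution when $w_i=1/n$ and $f_i=f$. Thus $\Lambda=\Lambda_{\log}$.

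This theorem constructs means but does not characterize them. Axioms for multivariable operator means, and further constructions, appear in [HSW, HL]. General multivariable monotone maps have analytic representations [Pa2, PT], but these do not single out the solutions of (1).

### 1.2 New results

A sequence of maps $M_n:\mathbb P^n\to\mathbb P$, $n\ge1$, is **stable** if
$$M_{n+1}\big(\mathbf A,M_n(\mathbf A)\big)=M_n(\mathbf A)\qquad\text{for all }n,\ \mathbf A.\tag{S}$$
The term comes from [LL08, §8]. The condition involves no metric and no logarithm.

**Theorem A (uniqueness of the Karcher mean).** *Let $\mathbb P$ be the cone of real or complex positive definite matrices of one fixed size, or the positive invertible cone of a unital $C^*$-algebra. Let $(G_n)$ be a stable sequence with $G_1(A)=A$ that satisfies (P2), (P3), (P7) and (P8). Then every $G_n$ is the Karcher mean.*

*Likewise, the weighted Karcher mean is the only family $G(w;\mathbf A)$, defined for all $n$ and all positive probability vectors $w$, that satisfies the weighted forms of (P2), (P3), (P7), (P8), (P10) in [LL11] together with*
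$$G\big(((1-t)w,t);\,\mathbf A,G(w;\mathbf A)\big)=G(w;\mathbf A),\qquad 0<t<1.$$

The Karcher mean is stable because $\log I=0$, so this is a characterization. Neither congruence invariance nor any relation between different dimensions is assumed.

For the remaining results we use the definition of Hiai, Seo and Wada [HSW]. Let $\mathbb P$ be the cone over a separable infinite-dimensional complex Hilbert space $\mathcal H$. An **operator mean** is a map $M:\mathbb P^n\to\mathbb P$ such that:

- **(I)** $M$ is monotone;
- **(II)** $M(S^*\mathbf AS)=S^*M(\mathbf A)S$ for invertible $S$;
- **(III)** $M$ preserves strong limits in $\mathbb P^n$ of increasing and of decreasing sequences;
- **(IV)** $M(I,\dots,I)=I$.

For $n=2$ these are the Kubo–Ando means. The results below also hold, with the same proofs, for means defined on complex matrices of all sizes. In that setting (III) is replaced by $M(\mathbf A\oplus\mathbf B)=M(\mathbf A)\oplus M(\mathbf B)$.

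**Theorem B (Kubo–Ando theorem in many variables).** *The map $f\mapsto\Lambda_f$ is an order isomorphism from $\mathcal L$ onto the set of stable sequences $(M_n)$ of symmetric operator means. Its inverse is*
$$f(x)=\lim_{N\to\infty}N\big(M_N(x,1,\dots,1)-1\big).$$
*The whole sequence is determined by the values of $M_3$ on scalars. In particular, if $M_3(a,b,c)=(abc)^{1/3}$ for $a,b,c>0$, then every $M_n$ is the Karcher mean.*

This rigidity is a noncommutative phenomenon. On scalars, the midrange $(\min+\max)/2$ is symmetric, monotone, homogeneous, continuous and stable, but it is not of this form.

Symmetry can be removed by giving the data labels, such as weights. A **stable labelled family** over a set $T$ assigns an $n$-variable operator mean $M_\tau$ to each $\tau\in T^n$, $n\ge1$. We require invariance under simultaneous permutation of labels and arguments, and
$$M_{(\tau,\sigma)}(\mathbf A,M_\tau(\mathbf A))=M_\tau(\mathbf A)\qquad\text{for all }\sigma\in T.$$

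**Theorem C.** *An operator mean belongs to a stable labelled family if and only if it is the solution of (1) for some probability vector $w$ and some $f_1,\dots,f_n\in\mathcal L$.*

The next theorem needs no stability assumption. For $R>1$ put $\mathbb P_R=\{A:R^{-1}I\le A\le RI\}$. Let $d_T(A,B)=\|\log A^{-1/2}BA^{-1/2}\|$ be the Thompson metric.

**Theorem D (universality).** *Let $M$ be any symmetric $N$-variable operator mean. Then $f_M(x):=N(M(x,1,\dots,1)-1)$ belongs to $\mathcal L$. If $1\le n\le N$, $\mathbf A\in\mathbb P_R^n$ and $X=M(\mathbf A,X,\dots,X)$, then*
$$d_T\big(X,\Lambda_{f_M}(\mathbf A)\big)\le 800R^{26}\,\frac nN.$$
*If $M(x,1,\dots,1)=x^{1/N}$, the same bound holds for $d_T(X,\Lambda(\mathbf A))$. In this last assertion the order $1/N$ is optimal.*

Such an $X$ always exists: iterate $X\mapsto M(\mathbf A,X,\dots,X)$ from $RI$ and take the decreasing limit. So even the means of [ALM] and [BMP] recover the Karcher mean in this way as $N\to\infty$.

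We also obtain a converse to the theorem of Lawson and Lim.

**Corollary E.** *Let $D:\mathbb P\times\mathbb P\to[0,\infty)$ be any function with $D(A,A)=0$. Suppose that $\sum_iD(\,\cdot\,,A_i)$ always has a unique minimizer $G_n(\mathbf A)$.*

1. *If the $G_n$ satisfy (P2), (P7) and (P8), then $G_n=\Lambda$ for all $n$.*
2. *If the $G_n$ are operator means, then $G_n=\Lambda_f$ for a single $f\in\mathcal L$.*

*Proof.* The $G_n$ are symmetric and $G_1(A)=A$. The point $X=G_n(\mathbf A)$ minimizes both $\sum_iD(\,\cdot\,,A_i)$ and $D(\,\cdot\,,X)$, so (S) holds. Apply Theorems A and B. ∎

**Method.** Stability lets us dilute the data with arbitrarily many copies of their mean. We show that a diluted mean is additive in the data to first order. For Theorem A this follows from concavity and a spectral argument. For Theorems B–D we combine Loewner's theorem with a method from the theory of Boolean functions: Minsky–Papert symmetrization followed by Markov's polynomial inequality, as in [NS].

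## 2. Proof of Theorem A

In the $C^*$-algebra case, represent the algebra faithfully on a Hilbert space.

**Lemma 1.** *Let $B,E$ be self-adjoint, with the spectrum of $B$ in an interval $J$ of length $\ell$. Let $C>0$ and $0<\varepsilon\le1$. If*
$$\pm E\le C\big((B-aI)^2+\varepsilon I\big)\qquad\text{for all }a\in J,$$
*then $\|E\|\le\sqrt2\,C(\ell^2+1)\,\varepsilon^{1/4}$.*

*Proof.* Let $T_a$ be the square root of the right side. Then $\|T_a^{-1}ET_a^{-1}\|\le1$, so $\|EP\|\le\|T_a\|\,\|T_aP\|$ for every projection $P$.

Partition $J$ into $k=\lceil\varepsilon^{-1/2}\rceil$ equal intervals, and let $P_1,\dots,P_k$ be the corresponding spectral projections of $B$. Taking $a$ in the $j$th interval gives $\|EP_j\|^2\le C^2(\ell^2+1)^2\varepsilon$. Hence
$$\|E\|^2=\Big\|\sum_jEP_jE\Big\|\le kC^2(\ell^2+1)^2\varepsilon\le2C^2(\ell^2+1)^2\varepsilon^{1/2}.\qquad∎$$

Write $X^{[k]}$ for $k$ copies of $X$.

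**Proposition 2.** *Fix a positive probability vector $(w_1,\dots,w_n)$. For each $K$ let $M_K:\mathbb P^{nK}\to\mathbb P$ be a map whose variables form $n$ blocks of size $K$. Give each variable in block $i$ the weight $w_i/K$. Assume that:*

1. *$M_K$ is symmetric within each block;*
2. *multiplying one variable of block $i$ by $a>0$ multiplies $M_K$ by $a^{w_i/K}$;*
3. *$M_K$ and $M_K^*$ are concave and bounded above by the weighted arithmetic mean.*

*Then for all $X,A_1,\dots,A_n\in\mathbb P$ we have, in norm,*
$$K\Big(M_K\big(A_1,X^{[K-1]};\dots;A_n,X^{[K-1]}\big)-X\Big)\longrightarrow\sum_iw_iX^{1/2}\log(X^{-1/2}A_iX^{-1/2})X^{1/2}.$$

*Proof.* Replace $M_K$ by $\mathbf B\mapsto X^{-1/2}M_K(X^{1/2}\mathbf BX^{1/2})X^{-1/2}$. The adjoint of this map is $\mathbf B\mapsto X^{1/2}M_K^*(X^{-1/2}\mathbf BX^{-1/2})X^{1/2}$, so the hypotheses persist. We may therefore assume $X=I$.

Choose $R$ with all $A_i\in\mathbb P_R$. Below, $K$ is large, and $O(\cdot)$ denotes a self-adjoint term whose norm is bounded with a constant depending only on $R$ and the weights.

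Let $Y_i$ be the value of $M_K$ when each block $l\le i$ is $(A_l,I^{[K-1]})$ and all other variables are $I$. By hypothesis 3, $M_K$ lies between the weighted harmonic and arithmetic means. So $Y_0=I$, and it suffices to prove
$$K(Y_i-Y_{i-1})\to w_i\log A_i\qquad\text{for each }i.$$

Fix $i$, and keep all other blocks as they are in $Y_i$. Let $\varphi(B)$ be the value of $M_K$ when block $i$ is $(B,I^{[K-1]})$. Let $\psi(B)$ be its value when block $i$ is $B^{[K]}$. Then $\varphi(I)=\psi(I)=Y_{i-1}$ and $\varphi(A_i)=Y_i$. The harmonic and arithmetic bounds give
$$\varphi(B)=I+O(K^{-1})\qquad(B\in\mathbb P_{R^2}),\tag{2}$$
$$\psi(I+H)=I+w_iH+O(\|H\|^2+K^{-1})\qquad(H=H^*,\ \|H\|\le\tfrac12).\tag{3}$$

*Upper bound.* Let $B\in\mathbb P_{R^2}$, $H=B-I$ and $\varepsilon=K^{-1/2}$. Averaging over the cyclic permutations of block $i$ and using concavity gives $\varphi(B)\le\psi(I+H/K)$. Next compare slopes of the concave map $t\mapsto\psi(I+tH)$ at the points $-\varepsilon<0<1/K$. By (3),
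$$K\big(\varphi(B)-\varphi(I)\big)\le\frac{\psi(I)-\psi(I-\varepsilon H)}{\varepsilon}=w_i(B-I)+O(\varepsilon).\tag{4}$$

*Lower bound.* Applying (4) to $M_K^*$ and the inverted data gives
$$K\big(\varphi(B)^{-1}-\varphi(I)^{-1}\big)\le w_i(B^{-1}-I)+O(\varepsilon).$$
By (2), $\varphi(B)^{-1}=2I-\varphi(B)+O(K^{-2})$, and the same holds with $I$ in place of $B$. Therefore
$$K\big(\varphi(B)-\varphi(I)\big)\ge w_i(I-B^{-1})+O(\varepsilon).\tag{5}$$

*Rescaling.* For $a\in[R^{-1},R]$, hypothesis 2 and (2) give
$$K\big(\varphi(A_i)-\varphi(A_i/a)\big)=K(a^{w_i/K}-1)\varphi(A_i/a)=w_i(\log a)I+O(K^{-1}).$$
Put $E_K=w_i^{-1}K(Y_i-Y_{i-1})-\log A_i$. Using (4) and (5) with $B=A_i/a$, we obtain
$$I-aA_i^{-1}-\log(A_i/a)+O(\varepsilon)\ \le\ E_K\ \le\ A_i/a-I-\log(A_i/a)+O(\varepsilon).$$
Both $1-a/x-\log(x/a)$ and $x/a-1-\log(x/a)$ are $O((x-a)^2)$, uniformly for $x,a\in[R^{-1},R]$. Since $E_K$ does not depend on $a$, Lemma 1 gives $\|E_K\|=O(K^{-1/8})$. ∎

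*Proof of Theorem A.* Stability and $G_1(A)=A$ give $G_N(A,\dots,A)=A$. Averaging over cyclic permutations and using (P3) and (P7) shows that $G_N$ is at most the arithmetic mean. By (P2) and (P8), the maps $M_K=G_{nK}$ satisfy the hypotheses of Proposition 2 with $w_i=1/n$.

Let $X=G_n(\mathbf A)$. Repeated use of (S), followed by a permutation, gives
$$M_K(A_1,X^{[K-1]};\dots;A_n,X^{[K-1]})=X\qquad\text{for every }K.$$
So the limit in Proposition 2 is zero, and $X$ solves the Karcher equation.

In the weighted case, let $M_K$ be the mean whose weight vector lists each $w_i/K$ exactly $K$ times. The hypotheses of Proposition 2 are then among our assumptions. For $X=G(w;\mathbf A)$, weighted stability gives the same identity, so $X$ solves the weighted Karcher equation. ∎

## 3. Preliminaries on operator means

By (II), an operator mean transfers unambiguously to every Hilbert space unitarily isomorphic to $\mathcal H$. If $M$ is an operator mean, so is $M^*$. The next lemma uses standard block-matrix arguments; compare [KA, Ha].

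**Lemma 3.** *Let $M$ be an operator mean.*

- *(a) $M$ is norm continuous, $M(A,\dots,A)=A$, and $M(\mathbb P_R^n)\subset\mathbb P_R$.*
- *(b) Suppose a projection $P$ commutes with all $A_i$ and $B_i$, and $PA_i=PB_i$. Then $P$ commutes with $M(\mathbf A)$, and $PM(\mathbf A)=PM(\mathbf B)$.*
- *(c) $M(\mathbf A\oplus\mathbf B)=M(\mathbf A)\oplus M(\mathbf B)$.*
- *(d) $M$ is concave. If $M$ is symmetric, it lies between the harmonic and arithmetic means.*
- *(e) $M$ maps scalar tuples to scalars. For each position $j$ there is an operator monotone function $h_j$ with $M(I,\dots,A,\dots,I)=h_j(A)$, where $A$ is in position $j$.*

*Proof.* (a) Axioms (I) and (II) give $d_T(M(\mathbf A),M(\mathbf B))\le\max_id_T(A_i,B_i)$, hence norm continuity. The other claims follow from (I), (II) and (IV).

(b) Invariance under the unitary $2P-I$ gives commutation. For $S=P+c(I-P)$ with $c$ large, we have $\mathbf A\le S\mathbf BS$. Hence $PM(\mathbf A)P\le PM(\mathbf B)P$. Now exchange $\mathbf A$ and $\mathbf B$.

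(c) By (b) and invariance under exchange of the two summands, there is a map $M'$ with $M(\mathbf A\oplus\mathbf B)=M'(\mathbf A)\oplus M'(\mathbf B)$. We show that $M'=M$.

Choose finite-rank projections $P_k\uparrow I$ and unitaries $U_k:\mathcal H\to\mathcal H\oplus\mathcal H$ with $U_kv=v\oplus0$ on $P_k\mathcal H$. Then $\mathbf B^k:=U_k^*(\mathbf A\oplus\mathbf A)U_k$ tends strongly to $\mathbf A$, and $M(\mathbf B^k)=U_k^*M(\mathbf A\oplus\mathbf A)U_k$ tends weakly to $M'(\mathbf A)$.

Pass to a subsequence of $(\mathbf B^k)$ with $\|(B_i^k-A_i)P_k\|\le1/k$ for all $i$. Then, for a constant $c$,
$$B_i^k\le A_i+\tfrac2kI+c(I-P_k),$$
and the right side decreases to $A_i$. By (I) and (III), $M'\le M$. The same argument applied to $M^*$ gives $M'\ge M$.

(d) Conjugation by $2^{-1/2}\begin{pmatrix}I&I\\I&-I\end{pmatrix}$ turns $A_i\oplus B_i$ into an operator with upper left corner $C_i=(A_i+B_i)/2$. Given $\varepsilon>0$, this operator is at most $(C_i+\varepsilon I)\oplus cI$ for large $c$. Apply $M$, use (c), and compare upper left corners:
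$$\tfrac12\big(M(\mathbf A)+M(\mathbf B)\big)\le M(\mathbf C+\varepsilon I).$$
Concavity follows by continuity. If $M$ is symmetric, cyclic averaging gives the arithmetic bound. Applying this to $M^*$ gives the harmonic bound.

(e) The mean of a scalar tuple commutes with all unitaries, so it is scalar. This defines $h_j$. The formula holds for $A$ with finite spectrum by (b), and for all $A$ by (a). Axiom (I) makes $h_j$ operator monotone. ∎

**The solution of (1) is an operator mean.** Axiom (I) is part of Pálfia's theorem, and (IV) is clear. A simultaneous congruence of $X$ and $\mathbf A$ by $S$ conjugates the left side of (1) by the unitary $X^{1/2}S(S^*XS)^{-1/2}$, which gives (II).

For (III), the solutions along a monotone convergent sequence of data are monotone and stay in some $\mathbb P_R$. Their strong limit solves the limiting equation, because products and continuous functional calculus are strongly continuous on these bounded sets. Uniqueness also shows that the solution respects direct sums, and that $\Lambda_f$ is symmetric and stable.

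**Integral representation.** By Loewner's theorem (see [Pa, §2]), the members of $\mathcal L$ are exactly the functions
$$f(x)=\int_{[0,1]}\ell_s(x)\,d\nu(s),\qquad\ell_s(x)=\frac{x-1}{(1-s)x+s},\tag{6}$$
with $\nu$ a probability measure. Hence $\mathcal L$ is compact under locally uniform convergence. We also have
$$1-x^{-1}\le\ell_s(x)\le x-1,\qquad xf'(x)\ge\min(x,x^{-1}).\tag{7}$$

The next lemma is a quantitative form of Yamazaki's comparison principle (see [HSW, §2]).

**Lemma 4.** *Let $f\in\mathcal L$, $\eta\ge0$ and $X,A_1,\dots,A_n\in\mathbb P_R$. Put $Y=\Lambda_f(\mathbf A)$ and $E=\frac1n\sum_if(X^{-1/2}A_iX^{-1/2})$. If $E\ge-\eta I$, then $X\le e^{R^4\eta}Y$. If $\|E\|\le\eta$, then $d_T(X,Y)\le R^4\eta$.*

*Proof.* For $Z\in\mathbb P$ let
$$\Phi(Z)=\frac1n\sum_iZ^{1/2}f(Z^{-1/2}A_iZ^{-1/2})Z^{1/2}=\frac1n\sum_i\int L_s(Z,A_i)\,d\nu(s),$$
where $L_1(Z,A)=A-Z$ and
$$L_s(Z,A)=\frac{Z-Z((1-s)A+sZ)^{-1}Z}{1-s}\qquad(s<1).$$

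Let $\lambda\le R^2$ be the least number with $X\le\lambda Y$. We may assume $\lambda>1$. Put $Z=\lambda Y$. The positive operator $Z-X$ is not invertible, so there are unit vectors $v_k$ with $(Z-X)v_k\to0$.

Since $((1-s)A+sX)^{-1}\ge((1-s)A+sZ)^{-1}$, for every $s$ and $i$ we have
$$\limsup_k\big\langle(L_s(X,A_i)-L_s(Z,A_i))v_k,v_k\big\rangle\le0.$$
These quantities are uniformly bounded by (7). Fatou's lemma gives
$$\limsup_k\langle(\Phi(X)-\Phi(Z))v_k,v_k\rangle\le0.$$

By (7), $f(x/\lambda)\le f(x)-R^{-4}\log\lambda$ for $x\in[R^{-2},R^2]$. Since $\Phi(Y)=0$, this yields $\Phi(Z)\le-R^{-4}(\log\lambda)Z$. On the other hand, $\Phi(X)\ge-\eta X\ge-\eta Z$. Hence $\log\lambda\le R^4\eta$, which is the first claim.

For the second claim, apply the first also to $X^{-1}$, $\mathbf A^{-1}$ and the function $-f(1/x)\in\mathcal L$. ∎

## 4. The variables of an operator mean interact weakly

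The following estimate is the main step towards Theorems B–D. Its constant is independent of both the mean and the number of variables.

**Proposition 5.** *Let $M$ be an $N$-variable operator mean and let $B_j^0,B_j^1\in\mathbb P_R$ for $1\le j\le N$. For $x\in\{0,1\}^N$ put $F(x)=M(B_1^{x_1},\dots,B_N^{x_N})$. Then, for disjoint $J,J'\subset\{1,\dots,N\}$,*
$$\Big\|\sum_{j\in J}\sum_{k\in J'}\big(F(e_j+e_k)-F(e_j)-F(e_k)+F(0)\big)\Big\|\le96R^{11},$$
*where $e_j$ is the $j$th coordinate vector.*

*Proof.* For any function $u$ on $\{0,1\}^N$, write $\mathcal Du$ for the corresponding double sum.

Divide all the data by $R$. We may then assume
$$0\le H_j^e:=I-B_j^e\le qI,\qquad q=1-R^{-2},$$
and must prove the bound $96R^{10}$. Put $b=1/q>1$ and fix a unit vector $v$.

*Step 1: smoothing.* For $t=(t_j^0,t_j^1)_j\in\mathbb R^{2N}$ define
$$U(t)=\big\langle M\big((I-t_j^0H_j^0-t_j^1H_j^1)_j\big)v,v\big\rangle$$
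on the open set $\Omega$ where all the arguments lie in $\mathbb P$. The function $U$ is positive and continuous. Decreasing the coordinates of a point of $\Omega$ keeps it in $\Omega$.

Choose a smooth probability density $\chi$ supported in $[0,1]^{2N}$. For $\delta>0$ set
$$U_\delta(t)=\int U(t-\delta s)\chi(s)\,ds.$$
Then $U_\delta$ is smooth and positive on $\Omega$, and $U_\delta(0)\le1+2\delta$. Also $U_\delta\to U$ pointwise as $\delta\to0$.

For $x\in\{0,1\}^N$ let $z(x)=(1-x_j,x_j)_j$. Then $U(z(x))=\langle F(x)v,v\rangle$, and $\lambda z(x)\in\Omega$ for all $\lambda<b$.

*Step 2: an expansion with geometric decay.* Fix $x$ and let $\gamma(\lambda)=U_\delta(\lambda z(x))$ for $\lambda<b$. This is an average of functions of the form
$$\gamma_s(\lambda)=\big\langle M\big((D_j-\lambda H_j^{x_j})_j\big)v,v\big\rangle,\qquad D_j\ge I.$$

Let $T$ be a Hermitian $r\times r$ matrix with spectrum in $(-\infty,b)$. Diagonalizing $T$ and using Lemma 3(c) shows that $\gamma_s(T)$ is the compression of
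$$M\big((D_j\otimes I-H_j^{x_j}\otimes T)_j\big)$$
to $v\otimes\mathbb C^r$. By (I), it decreases as $T$ increases.

Thus $y\mapsto\gamma(b-y)$ is a positive operator monotone function on $(0,\infty)$. By Loewner's theorem [Bh, Chapter V], it equals
$$\alpha+\beta y+\int_{(0,\infty)}\frac{y}{y+t}\,d\mu(t)$$
with $\alpha,\beta\ge0$ and $\mu$ a positive measure. Expanding at $y=b$ gives
$$\gamma(\lambda)=U_\delta(0)-\sum_{d\ge1}c_d(x)\lambda^d\qquad(|\lambda|<b),\qquad c_d(x)\ge0.$$
Since $\gamma$ stays positive as $\lambda\uparrow b$,
$$0\le c_d(x)\le(1+2\delta)q^d.\tag{8}$$

Moreover, $-d!\,c_d(x)$ is the $d$th derivative of $U_\delta$ at $0$ in the direction $z(x)$. So $c_d$ is the restriction to $\{0,1\}^N$ of a polynomial of degree at most $d$.

*Step 3: symmetrization.* Choose the coordinates of $x$ independently at random. Let $x_j=1$ with probability $p$ for $j\in J$, with probability $p'$ for $j\in J'$, and with probability $0$ otherwise.

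Then $Q_d(p,p')=\mathbb E\,c_d(x)$ is a polynomial of degree at most $d$. By (8) it is bounded by $(1+2\delta)q^d$ on $[0,1]^2$. Differentiating the product weights at the origin gives
$$\partial_p\partial_{p'}Q_d(0,0)=\mathcal Dc_d.$$

Markov's inequality states that $\max_{[0,1]}|Q'|\le2d^2\max_{[0,1]}|Q|$ for real polynomials $Q$ of degree at most $d$. Applying it in each variable gives $|\mathcal Dc_d|\le4d^4(1+2\delta)q^d$. Setting $\lambda=1$ in Step 2, we obtain
$$|\mathcal D(U_\delta\circ z)|\le4(1+2\delta)\sum_{d\ge1}d^4q^d\le\frac{96(1+2\delta)}{(1-q)^5}=96(1+2\delta)R^{10}.$$
Let $\delta\to0$. Since $\mathcal DF$ is self-adjoint, taking the supremum over $v$ finishes the proof. ∎

## 5. Proofs of Theorems B, C and D

Write $[i]=\{1,\dots,i\}$. Every vector-valued function $W$ on the subsets of $[n]$ satisfies the telescoping identity
$$W([n])-W(\emptyset)-\sum_{j=1}^n\big(W(\{j\})-W(\emptyset)\big)=\sum_{i<j}\Delta_{ij},\tag{9}$$
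where
$$\Delta_{ij}=W([i]\cup\{j\})-W([i])-W([i-1]\cup\{j\})+W([i-1]).$$

### The bounds in Theorem D

By Lemma 3(e), $M(A,I,\dots,I)=h(A)$ with $h$ operator monotone. The harmonic and arithmetic bounds give $h(1)=1$ and $h'(1)=1/N$. So $f_M=N(h-1)\in\mathcal L$.

The arithmetic bound applied to $X=M(\mathbf A,X,\dots,X)$ gives $X\le\frac1n\sum A_i$. The harmonic bound gives $X^{-1}\le\frac1n\sum A_i^{-1}$. Hence $X\in\mathbb P_R$. If $N<2n$, both assertions now follow because $\mathbb P_R$ has diameter $2\log R$.

Assume $N\ge2n$. Put $Z_i=X^{-1/2}A_iX^{-1/2}\in\mathbb P_{R^2}$. For $S\subset[n]$, let $W(S)$ be the value of $M$ on the $Z_i$, $i\in S$, together with $N-|S|$ copies of $I$. Then
$$W(\emptyset)=W([n])=I,\qquad W(\{j\})=h(Z_j).$$

Fix $i<j$. Hold $Z_1,\dots,Z_{i-1}$ fixed in the first $i-1$ positions. Divide the remaining positions into two sets $J,J'$, each of size at least $N/4$. Apply Proposition 5 with $(B^0,B^1)=(I,Z_i)$ on $J$ and $(B^0,B^1)=(I,Z_j)$ on $J'$. By symmetry, every summand equals $\Delta_{ij}$. Therefore
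$$\|\Delta_{ij}\|\le\frac{16\cdot96R^{22}}{N^2}.$$
Substituting into (9) and multiplying by $N/n$ gives
$$\Big\|\frac1n\sum_{i=1}^nf_M(Z_i)\Big\|\le768R^{22}\,\frac nN.\tag{10}$$
Lemma 4 now gives the first bound.

If $h(x)=x^{1/N}$, Taylor's formula gives $|f_M(x)-\log x|\le2R^4/N$ on $[R^{-2},R^2]$. So (10) holds for $\log$ with $770$ in place of $768$, and Lemma 4 gives the second bound. Optimality is proved in §6.2. ∎

### Proof of Theorem B

We saw in §3 that each $\Lambda_f$ is a stable sequence of symmetric operator means.

*Surjectivity.* Let $(M_n)$ be such a sequence. By compactness of $\mathcal L$, the functions $f_{M_N}$ have a locally uniform subsequential limit. Let $f\in\mathcal L$ be any such limit.

For any $n$ and $\mathbf A$, stability shows that $X=M_n(\mathbf A)$ satisfies $X=M_N(\mathbf A,X,\dots,X)$ for all $N\ge n$. Passing to the limit in (10) gives $\sum_if(X^{-1/2}A_iX^{-1/2})=0$. So $M_n=\Lambda_f$ for every $n$.

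*Injectivity.* Suppose $\Lambda_f$ and $\Lambda_g$ agree on scalar triples. Then $f(a)+f(b)+f(c)=0$ implies $g(a)+g(b)+g(c)=0$. The function $\phi=g\circ f^{-1}$ is smooth near $0$ and satisfies
$$\phi(u)+\phi(v)+\phi(-u-v)=0$$
for small $u,v$. Differentiating in $u$ shows that $\phi'$ is constant near $0$. Since $\phi(0)=0$ and $\phi'(0)=1$, we get $f=g$ near $1$. By analyticity, $f=g$ everywhere.

In particular all subsequential limits of $(f_{M_N})$ coincide, which proves the limit formula.

*Order.* If $\Lambda_f\le\Lambda_g$, the limit formula gives $f\le g$. Conversely, if $f\le g$ and $X=\Lambda_f(\mathbf A)$, then $\sum_ig(X^{-1/2}A_iX^{-1/2})\ge0$. Lemma 4 with $\eta=0$ gives $X\le\Lambda_g(\mathbf A)$. ∎

### Proof of Theorem C

Let $M=M_\tau$ belong to a stable labelled family. Let $M^{(K)}$ be the member with $n$ blocks of $K$ variables, where block $i$ carries the label $\tau_i$. It is symmetric within each block.

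Let $h_{i,K}$ be the function of Lemma 3(e) for a position in block $i$. Write
$$K(h_{i,K}-1)=w_{i,K}f_{i,K},\qquad w_{i,K}=Kh_{i,K}'(1)\ge0,\quad f_{i,K}\in\mathcal L.$$
If $w_{i,K}=0$, then $h_{i,K}$ is constant and $f_{i,K}$ may be chosen arbitrarily.

The scalar restriction of $M^{(K)}$ is concave and has all its partial derivatives at $(1,\dots,1)$, so it is differentiable there. It is homogeneous of degree one, so Euler's identity gives $\sum_iw_{i,K}=1$. Pass to a subsequence along which $w_{i,K}\to w_i$ and $f_{i,K}\to f_i\in\mathcal L$ for all $i$.

Given $\mathbf A$, put $X=M(\mathbf A)$ and $Z_i=X^{-1/2}A_iX^{-1/2}$, and choose $R$ with all $Z_i\in\mathbb P_R$. Let $W(S)$ be the value of $M^{(K)}$ with $Z_i$ in one position of block $i$ for each $i\in S$, and $I$ elsewhere. Stability gives $W([n])=I=W(\emptyset)$.

Apply Proposition 5 with $J$ and $J'$ equal to blocks $i$ and $j$. This gives $\|\Delta_{ij}\|\le96R^{11}/K^2$. By (9),
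$$\Big\|\sum_iw_{i,K}f_{i,K}(Z_i)\Big\|\le\frac{48R^{11}n^2}{K}.$$
In the limit, $X$ solves (1).

Conversely, given (1), take $T=[n]$ and attach $(w_i,f_i)$ to the label $i$. For a tuple of labels of positive total weight, define the mean by the corresponding equation (1) with normalized weights. For a tuple of total weight zero, use the arithmetic mean. Since $f_i(1)=0$, uniqueness in Pálfia's theorem shows that this family is stable. ∎

## 6. Sharpness and examples

### 6.1 The hypotheses of Theorem A

Each of the following means satisfies all the hypotheses except the one indicated.

| Mean | Missing hypothesis |
|---|---|
| Ando–Li–Mathias mean | stability |
| Inductive mean (see [LL11, Ha]) | symmetry |
| $\exp(\frac1n\sum\log A_i)$ | concavity |
| $\Lambda_f$ with $f(x)=(x-x^{-1})/2$ | joint homogeneity |

For operator means, Theorem B shows that self-duality is unnecessary. I do not know whether it can be dropped in a fixed dimension.

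### 6.2 Two computations in the hyperbolic plane

With the trace metric, the real positive definite $2\times2$ matrices of determinant one form a hyperbolic plane. Choose real symmetric traceless matrices $U_1,U_2,U_3$ with $U_j^2=I$ and $3U_1+2U_2+2U_3=0$. For a large parameter $t$, put $\gamma_j(r)=\exp(rtU_j)$, $r\ge0$.

Write $\approx$ for equality up to a distance bounded independently of $t$. The union of any two of these rays, parametrized by signed length, stays within bounded distance of a geodesic line. So $\gamma_i(r)\#\gamma_j(r')\approx\gamma_i((r-r')/2)$ for $i\ne j$ and $r\ge r'$.

**The order $1/N$ in Theorem D is optimal.** Take $\mathbf A=(\gamma_1(3),\gamma_2(2),\gamma_3(2))$, so that $\Lambda(\mathbf A)=I$. The logarithm is Lipschitz from the trace metric to the Hilbert–Schmidt norm. Hence
$$\sum_{i<j}\log(A_i\#A_j)=tU_1+O(1).$$
Fix $t$ so large that this is nonzero.

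Define $M_N(B_1,\dots,B_N)=\Lambda\big((B_i\#B_j)_{1\le i,j\le N}\big)$. This is a symmetric operator mean, and it equals the geometric mean on scalars. If $X=X_N$ solves $X=M_N(\mathbf A,X,\dots,X)$, the Karcher equation reads
$$(N-3)\sum_{i\le3}\log(X^{-1/2}A_iX^{-1/2})+\sum_{i,j\le3}\log\big(X^{-1/2}(A_i\#A_j)X^{-1/2}\big)=0.$$
By the upper bound in Theorem D, $X_N\to I$. So the second sum has a nonzero limit. The first sum is a smooth function of $X$ that vanishes at $I$. Therefore $d_T(X_N,I)\ge c/N$ for some $c>0$ and all large $N$. Tensoring with the identity gives the same example in infinite dimensions.

**The Ando–Li–Mathias means $G_n$ are not stable.** This follows from Theorem A. A remark in §8 of the arXiv version of [LL08] appears to assert the contrary, so we give an independent check.

These means are nonexpansive and average the parameter along a geodesic. They are unchanged when each argument is replaced by the mean of the others. For $\mathbf A=(\gamma_1(4),\gamma_2(1),\gamma_3(1))$ this gives
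$$X:=G_3(\mathbf A)\approx G_3\big(\gamma_1(\tfrac32),\gamma_1(\tfrac32),I\big)=\gamma_1(1).$$
Up to bounded distance, the four triples in $(\mathbf A,X)$ have means $\gamma_1(1)$, $\gamma_1(\frac43)$, $\gamma_1(\frac43)$ and $I$. Hence $G_4(\mathbf A,X)\approx\gamma_1(\frac{11}{12})$, which differs from $X$ for large $t$.

### 6.3 A Kubo–Ando mean with no stable symmetric extension

Theorem B also gives obstructions to extending two-variable means. Let $M_2$ be the average of the arithmetic and harmonic means. Suppose it belongs to a stable sequence of symmetric operator means. Then $M_2=\Lambda_f$ for some $f\in\mathcal L$.

In the variable $z=(x-1)/(x+1)$, formula (6) becomes
$$f(x)=2\sum_{k\ge0}\mu_kz^{k+1},\qquad\mu_k=\int(2s-1)^k\,d\nu(s).$$
For small $y$, the numbers $x_\pm=(1\pm y)/(1-y^2/2)$ satisfy $M_2(x_+,x_-)=1$. Hence $f(x_+)+f(x_-)=0$. Their $z$-coordinates satisfy
$$z_\pm=\pm y/2+O(y^2),\qquad z_++z_-=-y^4/8+O(y^6).$$
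The coefficient of $y^2$ gives $\mu_1=0$. The coefficient of $y^4$ then gives $\mu_3=1$. But $\mu_3=1$ forces $\nu=\delta_1$ and so $\mu_1=1$, a contradiction.
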